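\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbf P}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The log canonical threshold of a cone]{The log canonical threshold
of a cone via linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In \cite{EM}, L.~Ein and M.~Musta\c{t}\u{a} bounded from below the log
canonical threshold of a homogeneous hypersurface, and determined when the
bound is attained. This settled a conjecture of I.~Cheltsov and J.~Park
\cite{CP}. Their proof rests on the jet scheme formula of \cite{Mu}. It
combines a semicontinuity lemma with a recursion for the dimensions of jet
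schemes, which is then run backwards to treat the case of equality. The method
was extended to ideals in \cite{dFEM}. In the setting of \cite{CP}, where the
singularities are isolated, Z.~Zhuang later found a short proof by Nadel
vanishing (\cite{Zh}, Theorem~1.6 and Corollary~1.7).

This note gives a short proof of the results of \cite{EM}, for a singular locus
of any dimension, with no jets and no recursion. We restrict the cone to a
general linear subspace, and lift the constants and the linear forms from this
subspace to a multiplier ideal of the cone. Lifting the constants is the
familiar way of getting a lower bound. The point is that the lifted linear
forms settle the case of equality: they are the variables in which the
equation can be written.

The idea of comparing a divisor that computes the threshold with a multiplier
ideal of larger coefficient is taken from \cite{Zh}, where that ideal has to
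define a finite scheme. Lifting linear forms on the affine cone removes this
requirement. Our one tool is the Restriction Theorem, applied to an ordinary
multiple point. At the end we show that even this can be replaced by a direct
computation.

\medskip

We now state the two theorems of \cite{EM}. Fix $n\geq 2$ and a nonzero form
$F\in\CC[x_1,\ldots,x_n]$ of degree $d$. It defines hypersurfaces
$Z\subset\AA^n$ and $Y\subset\PP^{n-1}$, which need not be reduced. Let $r$ be
the dimension of the singular locus of the scheme $Z$. A hyperplane has
threshold $1$, so we assume $d\geq 2$; then $0\leq r\leq n-1$.

\begin{theorem}\label{main1}
The log canonical threshold of $(\AA^n,Z)$ satisfies
$$c(\AA^n,Z)\geq\min\{(n-r)/d,\,1\}.$$
\end{theorem}

\begin{theorem}\label{main2}
Assume that $d\geq n-r+1$. The equality $c(\AA^n,Z)=(n-r)/d$ holds exactly
when, in suitable linear coordinates, $Z=T\times\AA^r$ for a hypersurface
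$T\subset\AA^{n-r}$.
\end{theorem}

\begin{remark}\label{projective}
As in \cite{EM}, the projective statements follow. The map
$\AA^n\setminus\{0\}\to\PP^{n-1}$ is smooth and surjective, so
$c(\PP^{n-1},Y)\geq c(\AA^n,Z)$, and the bound holds for $Y$ too. If
$d\geq n-r+1$ and $c(\PP^{n-1},Y)=(n-r)/d$, then Theorem~\ref{main2} makes $Y$
a cone with vertex $\PP^{r-1}$. Conversely, if $Y$ is such a cone, with
$r\geq 1$ and $d\geq n-r$, then blowing up the vertex shows that the bound is
attained.
\end{remark}

\begin{remark}
In \cite{CP}, $Y$ is the intersection of a smooth hypersurface
$X\subset\PP^n$ with a hyperplane $H$, and then $r\leq 1$. Near a given point
of $Y$, a general linear projection $X\to H$ is an analytic isomorphism which
is the identity on $Y$. Hence $c(X,Y)=c(H,Y)$, and Remark~\ref{projective}
yields the conjecture of Cheltsov and Park.
\end{remark}

\section{Multiplier ideal computations}

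Our reference for thresholds and multiplier ideals is \cite{La}, Chapter~9.
A \emph{divisor over} a smooth variety $X$ is a prime divisor $E$ on a smooth
variety $W$ with a birational morphism $W\to X$. We write $v_E$ for the order
of vanishing along $E$, and $a_E=1+v_E(K_{W/X})$ for the log discrepancy. Then
$$c(\AA^n,Z)=\min\{a_E/v_E(F)\mid v_E(F)>0\},$$
where $E$ runs over the divisors over $\AA^n$. For a rational number $s>0$,
the multiplier ideal $\cJ(\AA^n,sZ)$ consists of the polynomials $h$ such that
\begin{equation}\label{mult}
v_E(h)+a_E>s\cdot v_E(F)
\end{equation}
for all $E$. It suffices to check this for the exceptional divisors and the
components of the strict transform of $Z$ on one log resolution. The ideal is
homogeneous, because $Z$ is invariant under scaling.

\begin{theorem}\label{restriction}{\rm (Restriction Theorem, \cite{La} 9.5.1)}
Let $D$ be an effective $\QQ$-divisor on a smooth complex variety $X$, and let
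$H\subset X$ be a smooth irreducible hypersurface not contained in the support
of $D$. Then $\cJ(H,D|_H)\subseteq\cJ(X,D)\cdot\cO_H$.
\end{theorem}

Applied along a flag, this gives the same inclusion for any linear subspace of
$\AA^n$ not contained in the support of $D$.

\medskip

Put $e=n-r$, and fix a general vector subspace $L\subseteq\AA^n$ of dimension
$e$. The projectivization of $L$ misses ${\rm Sing}\,(Y)$ for dimension
reasons, and by Bertini's theorem it is transverse to $Y$. Thus $F|_L$ is
nonzero, and it defines a smooth hypersurface in $\PP^{e-1}$ (empty if $e=1$).

We need two lemmas. The second one is a standard fact about the blow-up of a
linear subspace.

\begin{lemma}\label{lift}
Let $0<s<1$ be rational, and let $k\geq 0$ be an integer with $sd<e+k$. Every
form of degree $k$ on $L$ is the restriction of a form of degree $k$ in
$\cJ(\AA^n,sZ)$.
\end{lemma}

\begin{proof}
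The blow-up of the origin is a log resolution of $(L,Z|_L)$. Let $g$ be a
nonzero form of degree $k$ on $L$. The condition (\ref{mult}) for $g$ holds
along the strict transform because $1>s$, and along the exceptional divisor
because $k+e>sd$. (For $e=1$, the exceptional divisor means the origin.)
Hence $g\in\cJ(L,sZ|_L)$. By Theorem~\ref{restriction}, $g$ is the restriction
of an element of $\cJ(\AA^n,sZ)$, and we take the degree $k$ part of this
element.
\end{proof}

\begin{lemma}\label{linear}
Let $\Lambda\subset\AA^n$ be defined by $x_1=\cdots=x_e=0$, let $E$ be a
divisor over $\AA^n$, and put $b=\min_{i\leq e}v_E(x_i)$. Then $a_E\geq eb$.
If equality holds, then $v_E(f)=b\cdot{\rm mult}_{\Lambda}f$ for every nonzero
polynomial $f$.
\end{lemma}

\begin{proof}
We may assume that $v_E(x_1)=b$. The functions $u_i=x_i/x_1$ for
$2\leq i\leq e$, and $u_i=x_i$ for $i>e$, are regular at the generic point of
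$E$, and
$$dx_1\wedge\cdots\wedge dx_n
=x_1^e\,\frac{dx_1}{x_1}\wedge du_2\wedge\cdots\wedge du_n.$$
The left side vanishes to order $a_E-1$ along $E$. If $t$ is a local equation
of $E$, then $dx_1/x_1$ differs from $b\,dt/t$ by a regular form. Therefore
$a_E\geq eb$. Equality forces $b>0$ and
$(du_2\wedge\cdots\wedge du_n)|_E\neq 0$, so that the $u_i|_E$ are
algebraically independent. With $m={\rm mult}_{\Lambda}f$, we can write
$f=x_1^m\bigl(f_0(u)+x_1f_1(x_1,u)\bigr)$ for polynomials $f_0\neq 0$ and
$f_1$. The second factor does not vanish on $E$, so $v_E(f)=mb$.
\end{proof}

The two theorems are the cases $k=0$ and $k=1$ of Lemma~\ref{lift}.

\begin{proof}[Proof of Theorem~\ref{main1}]
For every rational $s$ with $0<s<\min\{e/d,1\}$, Lemma~\ref{lift} with $k=0$
shows that $h=1$ satisfies (\ref{mult}). That is, $a_E>s\cdot v_E(F)$ for all
$E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
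Suppose that $c(\AA^n,Z)=e/d$, and let $E$ compute this threshold. Thus
$v_E(F)=d\beta$ and $a_E=e\beta$ for some $\beta>0$. Choose a rational
$s<(e+1)/d$ so close to $(e+1)/d$ that every integer larger than $sd\beta$ is
at least $(e+1)\beta$. Since $d\geq e+1$, we have $s<1$.

Lemma~\ref{lift} with $k=1$ gives $e$ independent linear forms satisfying
(\ref{mult}), and we take them as the coordinates $x_1,\ldots,x_e$. By the
choice of $s$, we have $v_E(x_i)+e\beta\geq(e+1)\beta$, that is,
$v_E(x_i)\geq\beta$ for $i\leq e$. In the notation of Lemma~\ref{linear},
$$e\beta=a_E\geq eb\geq e\beta.$$
So $b=\beta$ and we are in the equality case of that lemma, whence
${\rm mult}_{\Lambda}F=v_E(F)/\beta=d$. As $F$ has degree $d$, it involves
only $x_1,\ldots,x_e$. This means that $Z=T\times\AA^r$.

Conversely, if $F$ involves only $x_1,\ldots,x_e$, then the exceptional
divisor of the blow-up of $\Lambda$ (or $\Lambda$ itself, if $e=1$) has
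$a_E=e$ and $v_E(F)=d$. Hence $c(\AA^n,Z)\leq e/d$, and
Theorem~\ref{main1} gives equality.
\end{proof}

The proofs are now complete. They used Lemma~\ref{lift} only for $k\leq 1$,
and for one divisor $E$ at a time. For a reader who prefers to avoid the
vanishing theorem behind Theorem~\ref{restriction}, we prove this much
directly. The differentiation step below comes from Bhatt and Singh
(\cite{BS}, Section~3), and the comparison of Frobenius with discrepancies is
in the manner of Hara and Watanabe \cite{HW}.

We use the Cartier operator $\tau$ on top-degree forms of a smooth variety
over an algebraically closed field of characteristic $p$ (\cite{BK},
Section~1.3). It commutes with restriction to open subsets, and in \emph{any}
local coordinates $t_1,\ldots,t_n$ it is given on power series by
\begin{equation}\label{cartier}
\tau\Bigl(\sum_{\alpha}\lambda_{\alpha}t^{\alpha}\,\frac{dt}{t}\Bigr)
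=\sum_{\alpha}\lambda_{p\alpha}^{1/p}\,t^{\alpha}\,\frac{dt}{t},
\qquad
\frac{dt}{t}=\frac{dt_1\wedge\cdots\wedge dt_n}{t_1\cdots t_n}.
\end{equation}

\begin{proposition}\label{direct}
Let $0<s<1$ and $k\in\{0,1\}$ satisfy $sd<e+k$, and fix a divisor $E$ over
$\AA^n$. Let $V$ be the space of forms of degree $k$ that satisfy
{\rm (\ref{mult})} for this $E$. Then $V$ maps onto the space of forms of
degree $k$ on $L$.
\end{proposition}

\begin{proof}
Otherwise, since $k\leq 1$, all of $V$ vanishes at some nonzero point
$P\in L$. Choose coordinates with $P=(1,0,\ldots,0)$ and
$L=\{x_{e+1}=\cdots=x_n=0\}$, and put $G=F|_L$. The partial derivatives of $G$
have no common zero except the origin, so for some $\delta$ their ideal
contains all monomials of degree $\delta$ in $x_1,\ldots,x_e$.

Take local coordinates $t_i$ at a general point of $E$, with $E=\{t_1=0\}$.
The space $V$ is defined by the vanishing of the coefficients of $t^{\alpha}$
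for $\alpha_1+a_E\leq s\cdot v_E(F)$. Hence the functional $h\mapsto h(P)$ is
a finite linear combination of these coefficients. This relation and all the
data above are defined over a finitely generated subring of $\CC$. After
reducing modulo a general maximal ideal, we may therefore work over an
algebraically closed field of arbitrarily large characteristic $p$, with the
same $a_E$, $v_E(F)$ and $\delta$, and with $V$ still vanishing at $P$.

Put $N=\lceil sp\rceil$ and $M=x_1^{kp}(x_1\cdots x_e)^{p-1}$. For $p$ large
we have $N<p$ and $Nd+\delta\leq(e+k)p-e=\deg M$. The ideal
$I=(x_1^{(k+1)p},x_2^p,\ldots,x_e^p)$ of functions on $L$ is stable under
differentiation, and the monomials outside $I$ are the divisors of $M$.

We claim that $G^N\notin I$. If not, let $j\leq N$ be least with $G^j\in I$.
Since $0<j<p$, differentiating shows that $G^{j-1}$ multiplies every monomial
of degree $\delta$ into $I$. But some monomial of $G^{j-1}$ divides $M$, and
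its degree is at most $\deg M-\delta$, so it still divides $M$ after
multiplication by a suitable monomial of degree $\delta$. This proves the
claim.

It follows that $F^N$ has a homogeneous multiple $f$ in which
$x_1^{kp}(x_1\cdots x_n)^{p-1}$ occurs with nonzero coefficient. Define $h$ by
$\tau(f\,dx)=h\,dx$, where $dx=dx_1\wedge\cdots\wedge dx_n$. Formula
(\ref{cartier}) in the coordinates $x_i$ shows that $h$ is a form of degree
$k$ in which $x_1^k$ occurs, so $h(P)\neq 0$. In the coordinates $t_i$, the
same formula gives
$$v_E(h)+a_E\geq\frac{v_E(f)+a_E}{p}>\frac{N}{p}\,v_E(F)\geq s\cdot v_E(F).$$
Thus $h\in V$, a contradiction.
\end{proof}

\end{document}
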